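\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Numerical nonvanishing for surfaces]{A direct proof of numerical nonvanishing for generalized log canonical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Liu proved the numerical nonvanishing conjecture for generalized log canonical pairs in dimension two. We give a simpler proof of their theorem, including real coefficients and the $\RR$-Cartier property of the resulting divisor. One Zariski decomposition reduces the problem to a nef Cartier divisor of nonpositive canonical degree, which we treat by computing Euler characteristics. The argument does not use the log minimal model program, Shokurov polytopes, nonvanishing for log pairs, or the classification of surfaces or of their singularities.
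\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generalized polarized pair, in the sense of Birkar and Zhang \cite{BZ16}, carries both a boundary and a nef divisor on a higher birational model. Its adjoint divisor can be pseudo-effective without any multiple having a section, as a non-torsion divisor of degree zero on an elliptic curve shows. Building on a question of Birkar and Hu \cite[Question~3.5]{BH14}, Han and Liu predicted that effectivity is restored on passing to numerical classes.

\begin{conj}[{\cite[Conjecture~1.2]{HL20}}]\label{conj: nv}
If the nef part of a projective generalized lc pair $(X,B+\bfM)$ is a positive real combination of nef Cartier b-divisors, and $K_X+B+\bfM_X$ is pseudo-effective, then the numerical class of $K_X+B+\bfM_X$ contains an effective $\RR$-Cartier $\RR$-divisor.
\end{conj}

Our purpose is to give a simpler proof of their main result.

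\begin{thm}[Han--Liu; = Theorem~\ref{thm: nv}]\label{thm: intro}
Conjecture~\ref{conj: nv} is valid for surfaces.
\end{thm}

We deduce it from the following statement, which involves no pair and no condition on the singularities beyond normality.

\begin{prop}[= Proposition~\ref{prop: nef}]\label{prop: intro}
On a normal projective surface $X$, every nef Cartier divisor $Q$ with $K_X\cdot Q\leq 0$ is numerically equivalent to an effective $\QQ$-Cartier $\QQ$-divisor.
\end{prop}

The link is the Zariski decomposition of $K_X+B+\bfM_X$. Its negative part passes only through rational singularities, so it is $\RR$-Cartier. Its positive part is either big or numerically a multiple of a single divisor $Q$ as above.

\begin{rmk}
The only earlier proof of the full theorem that we know is that of \cite[Theorem~3.1]{HL20}. It relies on:
\begin{enumerate}[label=(\alph*)]
\item the classification of numerically lc surface singularities;
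\item the minimal model program for lc surfaces, and further runs of the program at a pseudo-effective threshold;
\item dlt modifications and Shokurov type polytopes for generalized pairs;
\item the nonvanishing theorem for lc surfaces, which contains the case $\bfM=0$;
\item the structure of surfaces with $\chi(\mo)<0$ and of anticanonical divisors on elliptic ruled surfaces.
\end{enumerate}
None of these is needed here. Our inputs are the textbook facts stated in Section~\ref{sec: divisors}, and the only curves we contract are $(-1)$-curves on smooth surfaces.
\end{rmk}

\begin{rmk}
Several of the ideas have precedents.
\begin{enumerate}[label=(\roman*)]
\item For smooth surfaces with $h^1(\mo)=0$, Fontanari \cite[Theorem~4]{Fo24} combines the Zariski decomposition, the inequality $K\cdot P\leq 0$ for the positive part, and Riemann--Roch. We start from the same outline. What must be added concerns irregular surfaces, real coefficients and singularities.
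\item Nef divisors with $P^2=K\cdot P=0$ on smooth surfaces were studied by Sakai \cite{Sa83} using the classification of surfaces. We claim no novelty for the statement of Proposition~\ref{prop: intro} when $X$ is smooth.
\item Finding sections after a twist by $\Pic^0$ is a familiar use of Mukai's transform \cite{Muk81}; see \cite[Proposition~1.5]{Se95} and \cite[Theorem~4.1]{BC15}. The first of these enters the effective results of \cite{HL20}. Our Lemma~\ref{lem: irregular} is a statement of this kind, proved directly. Its first step is the covering trick of \cite{Ha04,Pa05}, and its second is modelled on \cite[\S8, Theorem~1]{Mum70}.
\item The use of a minimal cycle in Lemma~\ref{lem: negative} is a standard device from the work of Artin and Laufer on surface singularities.
\end{enumerate}
The related results of Lazi\'c and Peternell \cite{LP20} assume that $(X,B)$ is klt and that $K_X+B$ is pseudo-effective, so they do not cover Theorem~\ref{thm: intro}.
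\end{rmk}

Section~\ref{sec: pre} collects the background and analyses the Zariski decomposition. Section~\ref{sec: nv} proves Proposition~\ref{prop: intro} and then the theorem.

\medskip
\noindent\textbf{Convention.} The ground field is $\mathbb{C}$, and curves are irreducible and reduced. An $\RR$-Cartier $\RR$-divisor is \emph{num-effective} if it is numerically equivalent to an effective $\RR$-Cartier $\RR$-divisor. Other terminology follows \cite{KM98,L04}.

\section{Preliminaries}\label{sec: pre}

\subsection{Divisors}\label{sec: divisors}
Let $Y$ be a smooth projective surface. By adjunction, a curve $C$ with $C^2<0$ satisfies $K_Y\cdot C\geq 0$ unless it is a $(-1)$-curve. By the projection formula, pushing forward along a birational morphism of smooth projective surfaces preserves nefness. We also use the following facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F: hodge} \emph{Hodge index theorem.} If $\RR$-divisors $P\not\equiv 0$ and $D$ satisfy $P^2=P\cdot D=0$ and $D^2\geq 0$, then $D\equiv cP$ for some $c\in\RR$.

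\item\label{F: neg} \emph{Negativity.} Write an $\RR$-divisor as $D=D^+-D^-$, with $D^{\pm}\geq 0$ having no common component. If the components $C$ of $D^-$ have negative definite intersection matrix and satisfy $D\cdot C\leq 0$, then $D\geq 0$. Indeed, $(D^-)^2\geq -D\cdot D^-\geq 0$.

\item\label{F: zariski} \emph{Zariski decomposition} (\cite[III.1]{Na04}, \cite[\S4]{Bo04}). A pseudo-effective $\RR$-divisor is uniquely a sum $P+N$, where $P$ is nef, $N\geq 0$, and the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix.

\item\label{F: cone} \emph{Mori's cone theorem} (\cite[Theorem~1.24]{KM98}). Each class in $\overline{NE}(Y)$, in particular each nef class, is a finite sum $z+\sum a_i[C_i]$. Here $z\in\overline{NE}(Y)$, $K_Y\cdot z\geq 0$, $a_i>0$, and the $C_i$ are curves with $K_Y\cdot C_i<0$.

\item\label{F: vanishing} \emph{Ramanujam's vanishing theorem} (\cite[Theorem~4.3.1]{L04}). If $D$ is a nef Cartier divisor with $D^2>0$, then $H^1(Y,-D)=0$.
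\end{enumerate}

Now let $X$ be a normal projective surface and $f\colon Y\to X$ a resolution. The map $f^*\colon N^1(X)_\RR\to N^1(Y)_\RR$ is injective and defined over $\QQ$. A nef $\RR$-Cartier $\RR$-divisor of positive square on $X$ is big, hence num-effective (\cite[\S2.2]{L04}).

\begin{enumerate}[label=(F\arabic*),leftmargin=*,start=6]
\item\label{F: RR} \emph{Riemann--Roch and duality.} For a Cartier divisor $D$ on $X$ we have $K_X\cdot D=K_Y\cdot f^*D$ and
\[
\chi(X,D)=\chi(\mo_X)+\tfrac12 D\cdot(D-K_X),\qquad h^2(X,D)=h^0(X,K_X-D).
\]

\item\label{F: rational} \emph{Rational singularities.} If $H^1(\mo_G)=0$ for all effective integral divisors $G$ supported on $f^{-1}(x)$, then $(R^1f_*\mo_Y)_x=0$ by the theorem on formal functions. In that case every Weil divisor is $\QQ$-Cartier at $x$ (\cite[Proposition~17.1]{Li69}).

\item\label{F: pic} \emph{The Picard variety.} $\Pic^0(X)$ is an abelian variety of dimension $h^1(\mo_X)$ (\cite[9.5.4 and 9.5.14]{Kl05}). So if $h^1(\mo_X)>0$, a normalized Poincar\'e bundle defines a nonconstant morphism from $X$ to the dual abelian variety.
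\end{enumerate}

\subsection{Generalized polarized pairs}

\begin{defn}
A \emph{nef b-divisor} $\bfM$ on a normal projective variety $X$ is given by a nef $\RR$-Cartier $\RR$-divisor $M'$ on a projective birational model over $X$. It is \emph{Cartier} if $M'$ can be chosen Cartier. Its trace $\bfM_Y$ on another model $Y$ is obtained by pulling $M'$ back to a common resolution and pushing forward to $Y$.

Given an $\RR$-divisor $B\geq 0$ such that $K_X+B+\bfM_X$ is $\RR$-Cartier, we call $(X,B+\bfM)$ a \emph{generalized polarized pair}. It is \emph{generalized lc} if, for every resolution $f\colon Y\to X$, the divisor $\Delta$ defined by
\begin{equation}\label{eq: pullback}
K_Y+\Delta+\bfM_Y=f^*(K_X+B+\bfM_X),\qquad f_*K_Y=K_X,
\end{equation}
has coefficients at most $1$.
\end{defn}

\subsection{Zariski decomposition of generalized log canonical divisors}
We prove one lemma about the negative part and one about the positive part.

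\begin{lem}\label{lem: negative}
Let $Y$ be a smooth projective surface, $\Delta$ an $\RR$-divisor with coefficients in $[0,1]$, and $M$ a nef $\RR$-divisor. Suppose that $K_Y+\Delta+M$ is pseudo-effective, with Zariski decomposition $P+N$. Then $H^1(\mo_G)=0$ for every effective integral divisor $G$ supported on $\Supp N$.
\end{lem}

\begin{proof}
Suppose not, and take $G$ minimal with $H^1(\mo_G)\neq 0$. For a component $C$ of $G$, minimality and the exact sequence
\[
0\to\mo_C(C-G)\to\mo_G\to\mo_{G-C}\to 0
\]
give $H^1(\mo_C(C-G))\neq 0$. By duality on $C$, the line bundle $\mo_C(K_Y+G)$ has a nonzero section. Hence
\begin{equation}\label{eq: KG}
(K_Y+G)\cdot C\geq 0.
\end{equation}

If a component of $N$ is a $(-1)$-curve disjoint from $G$, contract it and push all divisors forward. The scheme $G$ and the hypotheses are preserved: $P$ is the pull-back of its image, and the components of the image of $N$ pull back to divisors supported on $\Supp N$. We may therefore assume that every $(-1)$-curve in $\Supp N$ meets $G$.

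Now \eqref{eq: KG} holds for all components $C$ of $N$. Indeed, if $C$ is not in $G$, then either $K_Y\cdot C\geq 0$ and $G\cdot C\geq 0$, or $K_Y\cdot C=-1$ and $G\cdot C\geq 1$. Consequently
\[
\Delta-G-N=P-M-(K_Y+G)
\]
has nonpositive degree on every component of $N$. Its negative coefficients can occur only along $N$, so $\Delta\geq G+N$ by \ref{F: neg}. Each component of $G$ then has coefficient greater than $1$ in $\Delta$, a contradiction.
\end{proof}

\begin{lem}\label{lem: positive}
Let $P\not\equiv 0$ be a nef $\RR$-divisor with $P^2=0$ on a smooth projective surface $Y$. Suppose that $P\equiv K_Y+\sum d_iD_i$, where the $D_i$ are integral divisors and the $d_i$ are nonzero real numbers with $d_i(P\cdot D_i)\geq 0$. Then $K_Y\cdot P\leq 0$, and the line $\RR[P]\subset N^1(Y)_\RR$ is defined over $\QQ$.
\end{lem}

\begin{proof}
The first assertion follows from
\begin{equation}\label{eq: square}
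0=P^2=K_Y\cdot P+\sum d_i(P\cdot D_i).
\end{equation}
If $g$ contracts a $(-1)$-curve orthogonal to $P$, then $P=g^*g_*P$, and $g_*P$ satisfies the hypotheses with the divisors $g_*D_i$. For the second assertion we may thus assume that there is no such curve.

Suppose that $K_Y\cdot P<0$, and write $[P]=z+\sum a_i[C_i]$ as in \ref{F: cone}. At least one curve $C_1$ occurs, and $P\cdot C_1=0$ because $P$ is nef and $P^2=0$. Since $C_1$ is not a $(-1)$-curve, $C_1^2\geq 0$. Hence $\RR[P]=\RR[C_1]$ by \ref{F: hodge}.

Suppose that $K_Y\cdot P=0$. Then all $P\cdot D_i$ vanish by \eqref{eq: square}. Let $W\subset N^1(Y)_\RR$ be the span of $K_Y$ and the $D_i$. The kernel of the intersection form on $W$ is defined over $\QQ$ and contains $[P]$. Its elements $w$ satisfy $w^2=w\cdot P=0$, so it equals $\RR[P]$ by \ref{F: hodge}.
\end{proof}

\begin{prop}\label{prop: decomposition}
Let $(X,B+\bfM)$ be a projective generalized lc surface, where $\bfM=\sum\mu_j\bfM_j$ with $\mu_j>0$ and $\bfM_j$ nef Cartier b-divisors. Suppose that $L=K_X+B+\bfM_X$ is pseudo-effective. Then $L=P_X+N_X$ for $\RR$-Cartier $\RR$-divisors $P_X$ and $N_X\geq 0$, such that either
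\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_X$ is nef and $P_X^2>0$, or
\item $P_X\equiv cQ$, where $c>0$ and $Q$ is a nef Cartier divisor with $K_X\cdot Q\leq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be the minimal resolution and define $\Delta$ by \eqref{eq: pullback}. The traces $\bfM_{j,Y}$ are nef integral divisors, and $K_Y\cdot E\geq 0$ for each $f$-exceptional curve $E$. Thus $\Delta\cdot E\leq 0$. Since $f_*\Delta=B\geq 0$, we get $\Delta\geq 0$ from \ref{F: neg}. So $\Delta$ has coefficients in $[0,1]$.

Let $f^*L=P+N$ be the Zariski decomposition. For an exceptional curve $E$ we have $P\cdot E+N\cdot E=0$. The first term vanishes if $E\subset\Supp N$, and both terms are nonnegative otherwise. In either case
\begin{equation}\label{eq: trivial}
P\cdot E=N\cdot E=0.
\end{equation}
Hence an exceptional curve that meets $\Supp N$ lies in it. As the fibres of $f$ are connected, $f^{-1}(x)\subset\Supp N$ for every $x\in f(\Supp N)$. By Lemma~\ref{lem: negative} and \ref{F: rational}, each component of $N_X:=f_*N$ is $\QQ$-Cartier. The exceptional divisor $N-f^*N_X$ is orthogonal to all exceptional curves by \eqref{eq: trivial}, so it is zero. Thus $P_X:=L-N_X$ is $\RR$-Cartier with $f^*P_X=P$, and in particular it is nef.

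If $P^2>0$ we have (i), and if $P\equiv 0$ we have (ii) with $Q=0$. Otherwise apply Lemma~\ref{lem: positive} to
\[
P=K_Y+\Delta+\sum\mu_j\bfM_{j,Y}-N.
\]
The $D_i$ are the components of $\Delta$, the divisors $\bfM_{j,Y}$, and the components of $N$, with repetitions allowed. Only the last have negative coefficients, and they are orthogonal to $P$. The lemma shows that $\RR[P]$, and hence $\RR[P_X]$, is defined over $\QQ$. So $P_X\equiv cQ$ with $c>0$ and $Q$ a nef Cartier divisor. Finally, $c\,K_X\cdot Q=K_Y\cdot P\leq 0$.
\end{proof}

\section{Numerical nonvanishing for surfaces}\label{sec: nv}

Here is the complete statement of the theorem.

\begin{thm}[{\cite[Theorem~3.1]{HL20}}]\label{thm: nv}
Let $(X,B+\bfM)$ be a projective generalized lc surface whose nef part is a positive real combination of nef Cartier b-divisors. Assume that $K_X+B+\bfM_X$ is pseudo-effective. Then $K_X+B+\bfM_X\equiv D$ for some effective $\RR$-Cartier $\RR$-divisor $D$. When $B$ and $\bfM_X$ have rational coefficients, $D$ can be chosen with rational coefficients.
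\end{thm}

The next lemma supplies sections when Riemann--Roch alone does not.

\begin{lem}\label{lem: irregular}
Let $a\colon Y\to A$ be a morphism from a smooth projective surface to an abelian variety. Let $\Theta$ be an ample divisor on $A$ and $H$ a divisor in the class $a^*\Theta$. Let $P$ be a nef Cartier divisor with
\[
P^2=K_Y\cdot P=0\qquad\text{and}\qquad P\cdot H>0.
\]
Then for every $m\gg 0$ there is an $\alpha\in\Pic^0(A)$ with $H^0(\mo_Y(mP)\otimes a^*\alpha)\neq 0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We show that $\chi(\mo_Y)\geq 0$.

Let $\pi\colon Y_n\to Y$ be the base change along $a$ of the multiplication map $[n]\colon A\to A$. It is finite \'etale, of degree $d$ say. Let $a_n\colon Y_n\to A$ be the other projection, so that $a\circ\pi=[n]\circ a_n$. Since $[n]^*\Theta\equiv n^2\Theta$, the Cartier divisor class $D_n=\pi^*P+a_n^*\Theta$ satisfies
\[
D_n\equiv\pi^*P_n,\qquad\text{where } P_n=P+n^{-2}H.
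\]
The divisor $P_n$ is nef and $P_n^2>0$. Applying \ref{F: vanishing} on each connected component of $Y_n$ gives $H^1(Y_n,-D_n)=0$. As $\pi$ is \'etale, $\chi(\mo_{Y_n})=d\chi(\mo_Y)$ and $K_{Y_n}=\pi^*K_Y$. Riemann--Roch now yields
\[
0\leq\tfrac1d\,\chi(Y_n,-D_n)=\chi(\mo_Y)+\tfrac12P_n\cdot(P_n+K_Y).
\]
As $n\to\infty$, the last term tends to $\frac12P\cdot(P+K_Y)=0$.

\medskip
\noindent\textbf{Step 2.} Take $m$ so large that $(K_Y-mP)\cdot H<0$ and
\begin{equation}\label{eq: chi}
\chi(Y,mP-H)=\chi(Y,-H)-mP\cdot H<0.
\end{equation}
For $\alpha\in\Pic^0(A)$ put $\mathcal L_\alpha=\mo_Y(mP)\otimes a^*\alpha$. Since $H$ is nef, the first inequality and duality give $h^2(\mathcal L_\alpha)=0$. Suppose that $h^0(\mathcal L_\alpha)=0$ for all $\alpha$. Then
\[
-h^1(\mathcal L_\alpha)=\chi(\mathcal L_\alpha)=\chi(\mo_Y)\geq 0,
\]
so all cohomology groups of all the $\mathcal L_\alpha$ vanish.

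Let $p$ and $q$ be the projections of $Y\times A$ to $Y$ and $A$. Define $s\colon Y\times A\to A$ by $s(y,t)=a(y)+t$, and consider the line bundle
\[
\mathcal F=p^*\mo_Y(mP-H)\otimes s^*\mo_A(\Theta).
\]
Its restriction to $Y\times\{t\}$ is $\mathcal L_\alpha$ for $\alpha=\mo_A(\tau_t^*\Theta-\Theta)$, where $\tau_t$ is translation by $t$. By cohomology and base change, $R^iq_*\mathcal F=0$ for all $i$. Hence $\chi(\mathcal F)=0$.

On the other hand, $(p,s)$ is an automorphism of $Y\times A$. The K\"unneth formula therefore gives
\[
\chi(\mathcal F)=\chi(Y,mP-H)\,\chi(A,\Theta).
\]
This is negative by \eqref{eq: chi}, since $\chi(A,\Theta)=\Theta^{\dim A}/(\dim A)!>0$. We have reached a contradiction.
\end{proof}

\begin{prop}\label{prop: nef}
Let $X$ be a normal projective surface and $Q$ a nef Cartier divisor with $K_X\cdot Q\leq 0$. Then $Q$ is numerically equivalent to an effective $\QQ$-Cartier $\QQ$-divisor.
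\end{prop}

\begin{proof}
We may assume that $Q\not\equiv 0$. For $m\gg 0$, the divisor $K_X-mQ$ has negative intersection with a fixed ample divisor, so \ref{F: RR} gives
\[
h^0(X,mQ)\geq\chi(\mo_X)+\tfrac12\bigl(m^2Q^2-mK_X\cdot Q\bigr).
\]
We are done unless $Q^2=K_X\cdot Q=0$ and $\chi(\mo_X)\leq 0$.

In that case $h^1(\mo_X)>0$, and \ref{F: pic} provides a nonconstant morphism $b\colon X\to A$ to an abelian variety. Choose an effective ample divisor $\Theta$ on $A$ that does not contain $b(X)$. Then $b^*\Theta$ is a nef and effective Cartier divisor, and it is not numerically trivial. Take a resolution $f\colon Y\to X$ and set $a=b\circ f$, $P=f^*Q$ and $H=a^*\Theta$.

If $P\cdot H=0$, then $Q\equiv c\,b^*\Theta$ by \ref{F: hodge}. Here $c\in\QQ_{>0}$, because both classes are integral, nef and nonzero.

If $P\cdot H>0$, then Lemma~\ref{lem: irregular} and the equality $f_*\mo_Y=\mo_X$ give a nonzero section of $\mo_X(mQ)\otimes b^*\alpha$, for some $m>0$ and $\alpha\in\Pic^0(A)$. Its zero divisor is an effective Cartier divisor numerically equivalent to $mQ$.
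\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: nv}]
Write $L=K_X+B+\bfM_X=P_X+N_X$ as in Proposition~\ref{prop: decomposition}. The divisor $P_X$ is num-effective: in case (i) because it is big, and in case (ii) by Proposition~\ref{prop: nef}. Adding $N_X$ gives an effective $\RR$-Cartier $\RR$-divisor $D\equiv L$.

Suppose that $B$ and $\bfM_X$ have rational coefficients. Then $L$ is an $\RR$-Cartier $\QQ$-divisor, hence $\QQ$-Cartier. Write $D$ as a real combination of Cartier divisors $D_1,\dots,D_r$. The conditions
\[
\sum x_iD_i\geq 0,\qquad \sum x_iD_i\equiv L
\]
form a finite system of linear inequalities and equations with rational coefficients. It has a real solution, so it has a rational one.
\end{proof}

\begin{rmk}
Log canonicity was used only to show that $N_X$ is $\RR$-Cartier. It can therefore be dropped from Theorem~\ref{thm: nv} if $X$ is $\QQ$-factorial, or if $K_X+B+\bfM_X$ is nef, since then $N=0$. In the nef case with $\bfM=0$ and $B$ a boundary $\QQ$-divisor, Enokizono and Moriyama \cite[Theorem~2.1]{EM26} obtain effectivity even up to $\QQ$-linear equivalence, through an analysis of ruled surfaces.
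\end{rmk}

\end{document}
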